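\documentclass[11pt,letterpaper]{article}
\usepackage[letterpaper,margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{tikz}
\usepackage[hidelinks,bookmarksnumbered]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}\enspace}
\begin{document}

\begin{center}
{\LARGE\bfseries A short proof of the mixing time and logarithmic\\[3pt]
Sobolev bounds for the torus shuffle\par}
\vspace{12pt}
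\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In the torus shuffle, a random row or column of an $n\times n$ board of
cards is rotated by one site at each move. Shang recently proved that the
half-lazy shuffle has logarithmic Sobolev constant of order $n^{-3}$ and
mixing time of order $n^3\log n$, confirming the order conjectured by
Diaconis. We give a short proof of this theorem. The upper bound on the
mixing time comes from two estimates. First, bisecting the board bounds
entropy by the energies of random three-cycles in nested rectangles.
Second, the energy of a random three-cycle in a rectangle is at most a
constant times the total energy of the rotations of the lines that meet
it. The second estimate holds because a single commutator of many rows
with many columns acts at all their crossings at once. The proof uses no
representation theory and no entropy factorization over rows and columns.

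\medskip
\noindent\emph{2020 Mathematics Subject Classification}: Primary 60J10;
Secondary 60B15, 39B62.

\noindent\emph{Keywords}: card shuffling, comparison of Dirichlet forms,
detectability lemma, logarithmic Sobolev inequality, torus shuffle.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The \emph{torus shuffle} is played with $n^2$ distinct cards that fill an
$n\times n$ board with opposite sides identified. Rows and columns are
both called \emph{lines}. In one move a line is picked at random, and its
cards slide one site along it, forward or backward with equal
probability. In the half-lazy version, a fair coin decides at each step
whether a move is made.

Diaconis proposed the model and conjectured that it mixes in order
$n^3\log n$ moves \cite[Ch.~4, \S G, Problem~4]{diaconis}. Blumberg,
Morris and Senda proved the bound $O(n^3\log^3n)$ for the half-lazy chain
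\cite{bms}. Shang then obtained the conjectured order, together with the
order of the logarithmic Sobolev constant \cite{shang}. This paper gives
a much shorter proof of Shang's theorem.

The saving comes from working with two-dimensional pieces of the board.
The commutator of a row rotation and a column rotation is a three-cycle
at the crossing of the two lines. If $m$ well separated rows and $m$ well
separated columns are rotated in random directions, the commutator
consists of $m^2$ disjoint three-cycles, while its mean energy is at most
a constant times the total energy of the $2m$ rotations. This lets us
compare the shuffle directly with random three-cycles on every rectangle
of bounded aspect ratio. A bisection of the board does the rest.

\subsection{Model and main result}\label{subsec:model}
The set of \emph{sites} is $V=(\mathbb Z/n\mathbb Z)^2$, and the site
$(j,y)$ belongs to column $j$ and row $y$. A \emph{board} $x$ assigns
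sites bijectively to $n^2$ labels. A permutation $s$ of $V$ turns the
board $x$ into $sx=s\circ x$. The \emph{unit rotation} $\rho_y$ adds one
to the first coordinate of every site of row $y$, and the unit rotation
$\kappa_j$ adds one to the second coordinate of every site of column $j$.
Both fix all other sites. The kernel $P$ holds with probability $1/2$ and
applies each of the $4n$ rotations $\rho_y^{\pm1},\kappa_j^{\pm1}$ with
probability $1/(8n)$.

Let $G_n$ be the group that the rotations generate. The communicating
classes of $P$ are the orbits of $G_n$, and $P$ is symmetric. We fix any
one class and denote its uniform law by $\mu$. Norms and inner products
are those of $L^2(\mu)$. With
\[
 \Ent(h)=\E_\mu[h\log h]-\E_\mu[h]\log\E_\mu[h],\qquad
 \cE_P(f,f)=\langle f,(I-P)f\rangle,
\]
the logarithmic Sobolev constant and the mixing time are
\[
 \alpha(P)=\inf_{\Ent(f^2)>0}\frac{\cE_P(f,f)}{\Ent(f^2)},\qquad
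 \tmix(\delta)=\min\Bigl\{t\ge0:
 \max_x\|P^t(x,\cdot)-\mu\|_{\rm TV}\le\delta\Bigr\},
\]
where $x$ ranges over the class.

\begin{theorem}[Shang {\cite[Theorem~1.1]{shang}}]\label{thm:main}
For some absolute constants $c,C>0$, the following bounds hold for all
$n\ge2$, on every communicating class:
\[
 cn^{-3}\le\alpha(P)\le Cn^{-3},\qquad
 cn^3\log n\le\tmix(1/4)\le Cn^3\log n,
\]
and $\tmix(\delta)\le Cn^3(\log n+\log(1/\delta))$ whenever
$0<\delta\le1/4$.
\end{theorem}

\begin{remark}[Results that are quoted]
No result of \cite{shang} is assumed. Besides textbook facts about
entropy and finite Markov chains, we quote the Lee--Yau inequality for
the Bernoulli--Laplace model and Wilson's eigenfunction bound. They are
stated as Propositions~\ref{prop:leeyau} and~\ref{prop:wilson}. The proof
in \cite{shang} also relies on the first and on the method of the second.
\end{remark}

\subsection{Related work}\label{subsec:related}

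\paragraph{The earlier proof.}
Shang passes through the dynamics that rearranges a whole line. One half
of the argument factorizes entropy over rows and columns
\cite[Theorem~3.1]{shang}. It uses correlation bounds on all Specht
modules, a trace estimate based on Br\`egman's inequality, and $L^p$
interpolation. The other half compares the rearrangement of a line with
rotations \cite[Theorem~4.1]{shang}. It uses a spectral gap for random
disjoint triples and a smoothing estimate that requires the spectrum of a
chain on subsets. We need none of these ingredients. We do not reprove
the factorization over rows and columns, which has its own interest.

Several elementary devices below are taken from \cite{shang}. They are
the bisection with one parity bit per cut, the charging of a line only to
the pieces that it meets, the random signs that make simultaneous
rotations cheap, and the smoothing by successive projections. The way the
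main theorem is deduced from the logarithmic Sobolev inequality and an
eigenfunction is also the same. Shang bisects one line at a time and
builds three-cycles along one row at a time. The new points here are to
bisect the board itself, to use all crossings of a rectangle in parallel
(Lemma~\ref{lem:layer}), and the resulting comparison,
Theorem~\ref{thm:compare}.

\paragraph{Entropy and conditioning.}
Proving logarithmic Sobolev inequalities for conservative dynamics by
repeated conditioning goes back to Lu and Yau \cite{luyau}. Lee and Yau
treated the Bernoulli--Laplace model \cite{leeyau}, and their inequality
is an input for Salez's result on the multislice \cite{salez}. Caputo and
Sohier proved the diffusive inequality for adjacent transpositions
\cite{caputosohier}. Section~\ref{sec:factor} is a version for
alternating groups of the tree estimate in \cite[Appendix~A.3]{shang}.

\paragraph{Comparison and projections.}
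That four moves of the shuffle give a three-cycle is already used in
\cite{bms}. Our path estimate is the comparison method of Diaconis and
Saloff-Coste \cite{dsc93}. Applied to the shuffle by itself, that method
gives $O(n^4\log n)$, as noted in \cite{bms}. We apply it only after
smoothing the function. The estimate for the smoothed function is the
detectability lemma of Aharonov, Arad, Landau and Vazirani \cite{aalv},
from the theory of quantum spin systems. We include the short proof of
Anshu, Arad and Vidick \cite{aav}.

\subsection{Outline of the proof}\label{subsec:outline}
For $s\in G_n$ put $U_sf(x)=f(s^{-1}x)$. The \emph{energy} of $s$ is
$e_s(f)=\|f-U_sf\|^2$. The operators $U_s$ are isometries and
$U_{st}=U_sU_t$, so the triangle and Cauchy--Schwarz inequalities give
\begin{equation}\label{eq:word}
 e_{s^{-1}}(f)=e_s(f),\qquad
 e_{s_1\cdots s_r}(f)\le r\sum_{k=1}^re_{s_k}(f).
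\end{equation}
For a line $\ell$, let $e_\ell(f)$ be the energy of its unit rotation.
Then
\begin{equation}\label{eq:dirichlet}
 \sum_\ell e_\ell(f)=8n\,\cE_P(f,f).
\end{equation}
When $n\ge3$, every three-cycle belongs to $G_n$
(Proposition~\ref{prop:classes}). For a set $Q$ of at least three sites
define
\[
 T_Q(f)=\text{mean of $e_\tau(f)$ over the three-cycles $\tau$ in $Q$},
 \qquad
 \cR_Q(f)=\sum_{\ell:\,\ell\cap Q\ne\emptyset}e_\ell(f).
\]

A \emph{rectangle} is a product of two intervals of $\{0,\dots,n-1\}$. It
is \emph{balanced} if neither side is more than three times the other. To
\emph{halve} a rectangle with sides $a\ge b$, cut it into a rectangle
$Q'$ with sides $\lfloor a/2\rfloor,b$ and a rectangle $Q''$ with sides
$\lceil a/2\rceil,b$. Starting from $V$, keep halving every piece that
has at least three sites. Let $\cQ$ be the family of all rectangles that
get halved. For $n\ge3$ we prove the two estimates
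\begin{equation}\label{eq:two}
 \Ent(f^2)\le C\sum_{Q\in\cQ}|Q|\,T_Q(f)+\tfrac12e_{\rho_0}(f),
 \qquad\quad
 T_Q(f)\le C\,\cR_Q(f)\quad(Q\in\cQ).
\end{equation}
The rectangles of $\cQ$ that meet a given line have total area at most
$10n^2$. So \eqref{eq:two} and \eqref{eq:dirichlet} give
$\Ent(f^2)\le Cn^3\cE_P(f,f)$.

\paragraph{Factorization over rectangles.}
An even arrangement of the cards in $Q$ is described by the set of labels
in $Q'$, at most one parity bit, and the even arrangements inside the two
halves. The Lee--Yau inequality bounds the entropy of the label set by
$C|Q|T_Q(f)$. The parity bit costs at most $CT_Q(f)$. The two inner
arrangements are handled by recursion.

\paragraph{Comparison within a rectangle.}
Call a site together with its four neighbors a \emph{star}. The parallel
commutator shows that averaging $f$ over the even permutations of a whole
grid of disjoint stars in $Q$ changes it by at most $C\cR_Q(f)$ in
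squared norm. Twenty-five such grids cover $Q$. After averaging over each
of them in turn, we obtain a function close to $f$ for which the
\emph{sum} of the energies of all the stars is at most $C\cR_Q(f)$. For
this function, paths in $Q$ bound $T_Q$ without loss.

\paragraph{The matching bounds.}
The horizontal displacements of the cards give an eigenfunction of $P$
with eigenvalue $1-\gamma$, where $\gamma$ has order $n^{-3}$. It yields
both the upper bound on $\alpha(P)$ and the lower bound on the mixing
time.

\subsection{Organization and notation}\label{subsec:notation}
Subsection~\ref{subsec:classes} records two identities for permutations
and identifies $G_n$. Section~\ref{sec:mixing} derives
Theorem~\ref{thm:main} from \eqref{eq:two}. The two estimates of
\eqref{eq:two} are proved in Sections~\ref{sec:factor}
and~\ref{sec:compare}, and neither proof uses the other.

\paragraph{Conventions.}
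In a product of permutations the rightmost factor is applied first. We
write $A_Q$ for the group of even permutations of a set $Q$ of sites. For
a subgroup $H$ of $G_n$, the operator $B_H=|H|^{-1}\sum_{s\in H}U_s$ is
the orthogonal projection onto the $H$-invariant functions. All functions
are real. The symbols $c$ and $C$ stand for positive absolute constants
and need not keep the same value.

\subsection{Communicating classes}\label{subsec:classes}
Let $n\ge3$. The star of a site $w$ then has five distinct sites. Let
$H_w$ be its alternating group, of order $60$. For $w=(j,y)$ and
$\varepsilon,\eta\in\{-1,1\}$ define the \emph{corner cycle}
\[
 \tau_w(\varepsilon,\eta):\quad
 (j-\eta,y)\mapsto(j,y)\mapsto(j,y-\varepsilon)\mapsto(j-\eta,y).
\]
If $\varepsilon=0$ or $\eta=0$, let $\tau_w(\varepsilon,\eta)$ be the
identity. The four corner cycles at $w$ generate $H_w$. Indeed, they
generate a subgroup that is transitive on five points and has an element
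of order three. Its index is therefore at most four, and the simple group
of order $60$ has no proper subgroup of such small index.

Call a subset of $\mathbb Z/n\mathbb Z$ \emph{separated} if any two of
its elements are at cyclic distance at least three. If $J$ and $Y$ are
separated, the stars of the sites of $J\times Y$ are disjoint; see
Figure~\ref{fig:crossings}.

\begin{lemma}\label{lem:commutator}
Let $J$ and $Y$ be separated. For $u\in\{-1,0,1\}^J$ and
$v\in\{-1,0,1\}^Y$ put $\kappa^u=\prod_{j\in J}\kappa_j^{u_j}$ and
$\rho^v=\prod_{y\in Y}\rho_y^{v_y}$. Then
\begin{equation}\label{eq:commutator}
 g(u,v):=\kappa^{-u}\rho^{-v}\kappa^u\rho^v
 =\prod_{(j,y)\in J\times Y}\tau_{(j,y)}(u_j,v_y).
\end{equation}
\end{lemma}
\begin{proof}
Remove from $J$ and $Y$ the indices with exponent zero. For $j\in J$ and
$y\in Y$, column $j\pm1$ and row $y\pm1$ are not rotated. Applying
$\rho^v,\kappa^u,\rho^{-v},\kappa^{-u}$ in turn therefore gives
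\[
\begin{array}{ccccccccc}
 (j-v_y,y)&\to&(j,y)&\to&(j,y+u_j)&\to&(j,y+u_j)&\to&(j,y),\\
 (j,y)&\to&(j+v_y,y)&\to&(j+v_y,y)&\to&(j,y)&\to&(j,y-u_j),\\
 (j,y-u_j)&\to&(j,y-u_j)&\to&(j,y)&\to&(j-v_y,y)&\to&(j-v_y,y).
\end{array}
\]
Consider a site of none of these three forms. If it is in a rotated row,
then neither it nor its image under $\rho^v$ is in a rotated column. If
it is not, then neither it nor its image under $\kappa^u$ is in a rotated
row. In both cases $g(u,v)$ fixes it.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.6cm,y=0.6cm]
  \foreach \cy in {1,5} \fill[black!10] (0,\cy) rectangle (11,\cy+1);
  \foreach \cx in {1,5,9} \fill[black!10] (\cx,0) rectangle (\cx+1,7);
  \foreach \px/\py in {1/1,0/1,1/0, 9/1,8/1,9/2, 1/5,2/5,1/4, 9/5,10/5,9/6}
    \fill[black!50] (\px,\py) rectangle (\px+1,\py+1);
  \draw[black!40,step=1] (0,0) grid (11,7);
  \foreach \cx in {1,5,9} \foreach \cy in {1,5}
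    \draw[very thick] (\cx,\cy) -- ++(0,-1) -- ++(1,0) -- ++(0,1)
      -- ++(1,0) -- ++(0,1) -- ++(-1,0) -- ++(0,1) -- ++(-1,0)
      -- ++(0,-1) -- ++(-1,0) -- ++(0,-1) -- cycle;
  \node[left] at (0,1.5) {\small $v_y=1$};
  \node[left] at (0,5.5) {\small $v_y=-1$};
  \node[below] at (1.5,0) {\small $u_j=1$};
  \node[below] at (5.5,0) {\small $u_j=0$};
  \node[below] at (9.5,0) {\small $u_j=-1$};
\end{tikzpicture}
\caption{Two separated rows, three separated columns, and the stars at
their six crossings. The commutator $g(u,v)$ cycles the three dark sites
of each star whose two exponents are nonzero, and fixes everything else.}
\label{fig:crossings}
\end{figure}

\begin{lemma}\label{lem:path}
Let $p,q,q'$ be distinct sites. Let $\Gamma$ and $\Gamma'$ be
self-avoiding nearest-neighbor paths from $p$ to $q$ and from $p$ to
$q'$, with $k$ and $k'$ edges. Then the three-cycle $(p\,q)(p\,q')$ is a
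product of $k+k'-1$ factors, each taken from a group $H_w$ with
$w\in\Gamma\cup\Gamma'$, and no site $w$ is used for more than four
factors.
\end{lemma}
\begin{proof}
Let $t_1,\dots,t_k$ be the transpositions along the successive edges of
$\Gamma$, and let $t'_1,\dots,t'_{k'}$ be those along $\Gamma'$. Then
\[
 (p\,q)(p\,q')=(t_1\cdots t_{k-1}\,t_k\,t_{k-1}\cdots t_1)\,
 (t'_1\cdots t'_{k'-1}\,t'_{k'}\,t'_{k'-1}\cdots t'_1).
\]
Any two neighboring letters of this word correspond to edges with a
common endpoint $w$, so their product is in $H_w$. Each interior site of
a path plays this role twice within the word of that path, and $p$ plays
it at the junction. Now group the $2(k+k'-1)$ letters in consecutive
pairs.
\end{proof}

The next statement is known; see \cite[Subsection~1.5]{shang} and the
references there.

\begin{proposition}\label{prop:classes}
Let $n\ge3$. Then $G_n=A_V$ if $n$ is odd, and $G_n$ consists of all
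permutations of $V$ if $n$ is even.
\end{proposition}
\begin{proof}
Lemma~\ref{lem:commutator}, for one row and one column, puts all corner
cycles in $G_n$, and hence all the groups $H_w$. By Lemma~\ref{lem:path},
$G_n$ contains every three-cycle, so $A_V\subseteq G_n$. The generators
are $n$-cycles, which are even exactly when $n$ is odd.
\end{proof}

\section{Entropy decay and mixing}\label{sec:mixing}
Here we prove Theorem~\ref{thm:main}, taking \eqref{eq:two} for granted.
After Step~1 the argument is standard, and it parallels
\cite[Section~2]{shang}.

\subsection{Entropy decay}\label{subsec:decay}

\begin{lemma}\label{lem:tree}
Every $Q\in\cQ$ is balanced, and its halves satisfy
$|Q|/3\le|Q'|\le|Q''|\le2|Q|/3$. For every line $\ell$,
\[
 \sum_{Q\in\cQ:\,Q\cap\ell\ne\emptyset}|Q|\le10n^2 .
\]
\end{lemma}
\begin{proof}
Suppose that $Q$ has sides $b\le a\le3b$ and at least three sites. Then
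$a\ge2$, so $\lfloor a/2\rfloor$ and $\lceil a/2\rceil$ lie in
$[a/3,2a/3]\subseteq[b/3,3b]$. The first assertion follows by induction.

A rectangle $Q\in\cQ$ produced by $k$ halvings has area at most
$(2/3)^kn^2$. Being balanced, it has sides at most $\sqrt3\,(2/3)^{k/2}n$.
If it meets $\ell$, then $|Q|\le\sqrt3\,(2/3)^{k/2}n\,|Q\cap\ell|$. For a
fixed $k$ these rectangles are disjoint, so the numbers $|Q\cap\ell|$ add
up to at most $n$. Finally, $\sqrt3\sum_{k\ge0}(2/3)^{k/2}<10$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, first part]
\step{Step 1: The logarithmic Sobolev inequality.}
For $n\ge3$, the estimates \eqref{eq:two}, Lemma~\ref{lem:tree} and
\eqref{eq:dirichlet} give
\[
 \Ent(f^2)\le C\sum_\ell e_\ell(f)
 \sum_{Q\in\cQ:\,Q\cap\ell\ne\emptyset}|Q|+\tfrac12e_{\rho_0}(f)
 \le Cn^2\sum_\ell e_\ell(f)\le Cn^3\cE_P(f,f).
\]
For $n=2$ we have $\alpha(P)>0$, as for every finite irreducible chain.
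Thus $\alpha(P)\ge cn^{-3}$ for all $n\ge2$.

\step{Step 2: The upper bound on the mixing time.}
We use Miclo's argument \cite{miclo}. The inequality
$z\log z-z+1\ge(\sqrt z-1)^2$ and homogeneity show that
$\Ent_\nu(h)\ge\Var_\nu(\sqrt h)$ for every law $\nu$ and every $h\ge0$.
We apply this with $\nu=P(x,\cdot)$ and average over $x$:
\[
 \Ent(h)-\Ent(Ph)=\sum_x\mu(x)\Ent_{P(x,\cdot)}(h)
 \ge\langle\sqrt h,(I-P^2)\sqrt h\rangle
 \ge\cE_P(\sqrt h,\sqrt h)\ge\alpha(P)\Ent(h).
\]
The middle inequality holds because the eigenvalues of the half-lazy
kernel $P$ lie in $[0,1]$. The density of a point mass has entropy at
most $\log((n^2)!)\le2n^3$. Iteration and Pinsker's inequality now yield
\[
 \|P^t(x,\cdot)-\mu\|_{\rm TV}^2\le n^3e^{-\alpha(P)t}.
\]
This is at most $\delta^2$ once
$t\ge(3\log n+2\log(1/\delta))/\alpha(P)$. With Step~1, both upper bounds
on the mixing time follow.
\end{proof}

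\subsection{The matching bounds}\label{subsec:lower}

\begin{proposition}[Wilson \cite{wilson}; see {\cite[Theorem~13.28]{lpw}}]
\label{prop:wilson}
Let $(X_t)$ be an irreducible aperiodic finite Markov chain, and let $F$
be an eigenfunction of its kernel with eigenvalue $1-\gamma\in(1/2,1)$.
Suppose that $\E_x[(F(X_1)-F(x))^2]\le M$ for all $x$. Then for every
state $x_0$ and every $\delta\in(0,1)$,
\[
 \tmix(\delta)\ge\frac1{2\log(1/(1-\gamma))}
 \left(\log\frac{\gamma F(x_0)^2}{2M}+\log\frac{1-\delta}{\delta}\right).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}, second part]
\step{Step 3: An eigenfunction.}
Fix a board $x_0$ in the class, and let $\xi_i(x)$ be the column of card
$i$ on the board $x$. Define
\[
 F(x)=\sum_i\cos\frac{2\pi(\xi_i(x)-\xi_i(x_0))}n,\qquad
 \gamma=\frac{1-\cos(2\pi/n)}{4n}.
\]
Then $F(x_0)=n^2$, $\gamma\le1/4$, and $2n^{-3}\le\gamma\le\pi^2n^{-3}/2$.
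In one step $\xi_i$ changes by $+1$ and by $-1$ with probability $1/(8n)$
each. The addition formula for the cosine gives $PF=(1-\gamma)F$. The
logarithmic Sobolev constant is at most half the spectral gap
\cite[Lemma~3.1]{dsc96}, so $\alpha(P)\le\gamma/2\le Cn^{-3}$.

\step{Step 4: The lower bound on the mixing time.}
A move changes at most $n$ terms of $F$, each by at most $2\pi/n$. We may
therefore take $M=4\pi^2$ in Proposition~\ref{prop:wilson}. We also have
$\gamma F(x_0)^2\ge2n$ and $\log(1/(1-\gamma))\le2\gamma\le\pi^2n^{-3}$.
Hence, for $n\ge200$,
\[
 \tmix(1/4)\ge\frac{n^3}{2\pi^2}\log\frac{3n}{4\pi^2}
 \ge\frac{n^3\log n}{4\pi^2}.
\]
The remaining values of $n$ are covered by $\tmix(1/4)\ge1$ and a smaller
constant $c$.
\end{proof}

\section{Entropy factorization over rectangles}\label{sec:factor}

\subsection{Setting and statement}\label{subsec:setting}
The following theorem is the first estimate of \eqref{eq:two}.

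\begin{theorem}\label{thm:factor}
For all $n\ge3$ and all $f$,
\[
 \Ent(f^2)\le C\sum_{Q\in\cQ}|Q|\,T_Q(f)+\tfrac12e_{\rho_0}(f).
\]
\end{theorem}

Fix $f$ for the rest of the section. For a subgroup $H$ of $G_n$ put
\[
 D_H=\Ent(f^2)-\Ent(B_Hf^2).
\]
By the chain rule, $D_H$ is the mean over the $H$-orbits of the entropy
of $f^2$ under the uniform law on the orbit. More generally, if
$K\subseteq H$, then $D_H-D_K$ is the mean over the $H$-orbits of the
entropy of $B_Kf^2$. Permutations of the sites act freely on boards, so
each $H$-orbit consists of $[H:K]$ orbits of $K$, all of the same size.
On a $K$-orbit $\cO$, the function $B_Kf^2$ takes the constant value
$\psi(\cO)^2$, where $\psi(\cO)$ is the root mean square of $f$ on $\cO$.
If $\phi:\cO\to\cO'$ is a bijection between two $K$-orbits, the triangle
inequality gives
\begin{equation}\label{eq:coupling}
 (\psi(\cO)-\psi(\cO'))^2\le\frac1{|\cO|}\sum_{x\in\cO}(f(x)-f(\phi x))^2 .
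\end{equation}

We need three known inequalities. The first is tensorization: for
disjoint sets of sites $Q'$ and $Q''$, the orbits of
$A_{Q'}\times A_{Q''}$ are product spaces, so
\begin{equation}\label{eq:tensor}
 D_{A_{Q'}\times A_{Q''}}\le D_{A_{Q'}}+D_{A_{Q''}} .
\end{equation}
The second is the two-point inequality of Gross \cite{gross}. It says
that a function with values $a^2$ and $b^2$ on two equally likely points
has entropy at most $(a-b)^2/2$. If $K$ has index two in $H$, then any
$s\in H\setminus K$ interchanges the two $K$-orbits inside each
$H$-orbit. Taking $\phi=s$ in \eqref{eq:coupling}, we obtain
\begin{equation}\label{eq:index}
 D_H\le D_K+\tfrac12e_s(f)\qquad\text{if }[H:K]=2,\ s\in H\setminus K .
\end{equation}
The third concerns functions of a random subset.

\begin{proposition}[Lee and Yau {\cite[Theorem~5]{leeyau}}; see also
{\cite[Theorem~3]{salez}}]\label{prop:leeyau}
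Let $X$ be a uniform $k$-element subset of a set $\Lambda$ of size $m$,
where $0<k<m$. Write $X^{ii'}=(X\setminus\{i\})\cup\{i'\}$. For every
function $\psi$ of $X$,
\[
 \Ent\bigl(\psi(X)^2\bigr)\le\frac Cm\log\Bigl(\frac{m^2}{k(m-k)}\Bigr)\,
 \E\sum_{i\in X}\sum_{i'\in\Lambda\setminus X}
 \bigl(\psi(X)-\psi(X^{ii'})\bigr)^2 .
\]
\end{proposition}

If $m/3\le k\le2m/3$, the right-hand side is at most
$Cm\,\E[(\psi(X)-\psi(X^{ii'}))^2]$, where $i$ is now uniform in $X$ and
$i'$ is uniform in $\Lambda\setminus X$. Only this case is used.

\subsection{The entropy of one cut}\label{subsec:cut}

\begin{lemma}\label{lem:cut}
If $Q\in\cQ$ has halves $Q'$ and $Q''$, then
$D_{A_Q}\le D_{A_{Q'}}+D_{A_{Q''}}+C|Q|\,T_Q(f)$.
\end{lemma}
\begin{proof}
Put $m=|Q|\ge3$. By Lemma~\ref{lem:tree} each half has at least $m/3$
sites, and $|Q''|\ge2$. Suppose that we choose one site uniformly in one
half, and an ordered pair of distinct sites uniformly in the other half,
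which is assumed to have at least two sites. There are at least $m^3/54$
such choices, out of at most $m^3$ ordered triples in $Q$. Hence a
three-cycle $\tau$ on the chosen sites satisfies
\begin{equation}\label{eq:crossing}
 \E\,e_\tau(f)\le54\,T_Q(f).
\end{equation}
Let $K$ be the subgroup of $A_Q$ that maps $Q'$ to itself.

\step{Step 1: The label set.}
Fix an orbit $\cO$ of $A_Q$, and let $\Lambda$ be the set of labels that
its boards place on $Q$. The $K$-orbits in $\cO$ are the sets
$\cO_X=\{x\in\cO:x^{-1}(Q')=X\}$. Every subset $X$ of $\Lambda$ of size
$|Q'|$ occurs, because $|Q''|\ge2$ leaves room to correct the parity.
Write $\psi(X)=\psi(\cO_X)$.

Take $i\in X$ and distinct $i',i''\in\Lambda\setminus X$. For
$x\in\cO_X$, let $\phi x$ be the board on which card $i'$ has moved to
the site of $i$, card $i$ to the site of $i''$, and card $i''$ to the
site of $i'$. Then $\phi x=\tau x$, where $\tau$ is a three-cycle on the
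sites $x(i),x(i'),x(i'')$, so $\phi x\in\cO_{X^{ii'}}$. The map $\phi$ is
composition with a fixed permutation of the labels. It is therefore a
bijection from $\cO_X$ to $\cO_{X^{ii'}}$, and \eqref{eq:coupling}
applies.

Now choose $i,i',i''$ uniformly. Whatever the board $x$, the site $x(i)$
is uniform in $Q'$, and $(x(i'),x(i''))$ is an independent uniform pair
of distinct sites of $Q''$. So $\tau$ is independent of $x$ and is
distributed as in \eqref{eq:crossing}. We apply
Proposition~\ref{prop:leeyau} to $\psi$, insert \eqref{eq:coupling}, and
average over $\cO$. This gives
\[
 D_{A_Q}-D_K\le Cm\,\E\,e_\tau(f)\le Cm\,T_Q(f).
\]

\step{Step 2: The parity bit.}
If $|Q'|=1$, then $K=A_{Q'}\times A_{Q''}$. Otherwise this product has
index two in $K$. For distinct $p,p'\in Q'$ and distinct $q,q'\in Q''$,
the other coset contains
\[
 s=(p\,p')(q\,q')=\bigl[(p\,p')(p\,q)\bigr]\,\bigl[(p\,q)(q\,q')\bigr].
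\]
When the four sites are chosen uniformly, both brackets are three-cycles
of the kind in \eqref{eq:crossing}. By \eqref{eq:index} and
\eqref{eq:word}, in either case
$D_K\le D_{A_{Q'}\times A_{Q''}}+108\,T_Q(f)$. Adding the bound of Step~1
and using \eqref{eq:tensor} completes the proof.
\end{proof}

\subsection{Proof of the factorization theorem}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
Apply Lemma~\ref{lem:cut} to $V$, then to its halves, and so on. A piece
that is not halved has at most two sites, so its alternating group is
trivial and it contributes nothing. Hence
$D_{A_V}\le C\sum_{Q\in\cQ}|Q|\,T_Q(f)$. Since the class is one orbit of
$G_n$, we have $\Ent(f^2)=D_{G_n}$. For odd $n$ this equals $D_{A_V}$, by
Proposition~\ref{prop:classes}. For even $n$ we apply \eqref{eq:index} to
$A_V\subset G_n$ and the odd permutation $\rho_0$.
\end{proof}

\section{Comparison with unit rotations}\label{sec:compare}
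It remains to prove the second estimate of \eqref{eq:two}. Throughout
this section $n\ge3$.

\begin{theorem}\label{thm:compare}
For every balanced rectangle $Q$ with at least three sites and every $f$,
\[
 T_Q(f)\le C\,\cR_Q(f).
\]
\end{theorem}

\begin{remark}[Sharpness]
For $Q=V$ and $f=\cos(2\pi\xi_i/n)$, a function of the column of one
card, both sides have order $n^{-2}$.
\end{remark}

Write $\Pi_w=B_{H_w}$ for the average over the even permutations of the
star of $w$. The projections of disjoint stars commute. For $s\in H_w$ we
have $(I-U_s)\Pi_w=0$, and $I-\Pi_w$ is the mean of the operators
$I-U_s$. Therefore, for every function $\varphi$,
\begin{equation}\label{eq:star}
 \|\varphi-\Pi_w\varphi\|^2\le\max_{s\in H_w}e_s(\varphi)
 \le4\|\varphi-\Pi_w\varphi\|^2 .
\end{equation}
The star of a site of $Q$ may stick out of $Q$. This does no harm,
because only the two lines through its center are used.

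\subsection{Realization of a layer by rotations}\label{subsec:layer}
A \emph{layer} is a set $J\times Y$ with $J$ and $Y$ separated. The next
lemma says that averaging over all the stars of a layer costs only as
much as rotating each of its lines once.

\begin{lemma}\label{lem:layer}
Let $J\times Y$ be a layer and let $\Pi=\prod_{w\in J\times Y}\Pi_w$.
Then
\[
 \|f-\Pi f\|^2\le
 C\Bigl(\sum_{j\in J}e_{\kappa_j}(f)+\sum_{y\in Y}e_{\rho_y}(f)\Bigr).
\]
\end{lemma}
\begin{proof}
Let the coordinates of $u$ and $v$ be independent and uniform in
$\{-1,0,1\}$, and let $g=g(u,v)$ be the commutator
\eqref{eq:commutator}. In this proof $\E$ is the mean over $u$ and $v$.
We bound $\E\,e_g(f)$ from above and from below.

\step{Step 1: The commutator has small energy.}
The operators $M_y=(I+U_{\rho_y}+U_{\rho_y}^{-1})/3$ are commuting
self-adjoint contractions, and $\E\,U_{\rho^v}=\prod_{y\in Y}M_y$. For
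numbers $t_y\in[-1,1]$ one has $1-\prod t_y\le\sum(1-t_y)$, by induction.
Diagonalizing the $M_y$ together, we get
\[
 \E\,e_{\rho^v}(f)=2\Bigl\langle f,\Bigl(I-\prod_{y\in Y}M_y\Bigr)f\Bigr\rangle
 \le2\sum_{y\in Y}\langle f,(I-M_y)f\rangle
 =\frac23\sum_{y\in Y}e_{\rho_y}(f).
\]
The columns obey the same bound. Since $g$ is a word of four letters,
\eqref{eq:word} gives
\begin{equation}\label{eq:cheap}
 \E\,e_g(f)\le
 8\Bigl(\sum_{j\in J}e_{\kappa_j}(f)+\sum_{y\in Y}e_{\rho_y}(f)\Bigr).
\end{equation}

\step{Step 2: The commutator detects each star.}
Fix $w=(j,y)\in J\times Y$. Let $u^0$ be $u$ with its coordinate $u_j$
replaced by zero, and let $v^0$ be $v$ with $v_y$ replaced by zero. We
claim that
\begin{equation}\label{eq:isolate}
 \tau_w(u_j,v_y)=g(u,v)\,g(u^0,v)^{-1}\,g(u^0,v^0)\,g(u,v^0)^{-1}.
\end{equation}
By \eqref{eq:commutator}, this can be checked one star at a time. On a
star whose center is outside column $j$, the first two factors cancel and
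so do the last two. On a star centered in column $j$, the middle two
factors are trivial. The outer two then cancel, unless the center is $w$,
where the last factor is trivial as well. This proves \eqref{eq:isolate}.

Each of the four pairs of arguments in \eqref{eq:isolate} has a law that
is at most nine times the law of $(u,v)$. So \eqref{eq:word} gives
$\E\,e_{\tau_w(u_j,v_y)}(\varphi)\le144\,\E\,e_g(\varphi)$ for every
function $\varphi$. Each corner cycle at $w$ equals $\tau_w(u_j,v_y)$
with probability $1/9$, and each element of $H_w$ is a product of fewer
than $60$ corner cycles. By \eqref{eq:word} and \eqref{eq:star},
\begin{equation}\label{eq:detect}
 \|\varphi-\Pi_w\varphi\|^2\le C\,\E\,e_g(\varphi)
 \qquad\text{for all $\varphi$ and all $w\in J\times Y$.}
\end{equation}

\step{Step 3: All stars at once.}
List the sites of the layer as $w_1,\dots,w_r$, and put
\[
 \Delta_k=\Pi_{w_1}\cdots\Pi_{w_{k-1}}(I-\Pi_{w_k}).
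\]
These are mutually orthogonal projections with sum $I-\Pi$. They commute
with $U_g$, because $g$ lies in the direct product of the groups
$H_{w_k}$, in which each factor is normal. Since $\Pi_{w_k}\Delta_kf=0$,
we can apply \eqref{eq:detect} with $w=w_k$ and $\varphi=\Delta_kf$ to
get
\[
 \|f-\Pi f\|^2=\sum_k\|\Delta_kf\|^2
 \le C\,\E\sum_k\|\Delta_k(f-U_gf)\|^2\le C\,\E\,e_g(f).
\]
The lemma now follows from \eqref{eq:cheap}.
\end{proof}

\subsection{Smoothing by the layers}\label{subsec:smooth}
Define
\[
 L_Q(\varphi)=\sum_{w\in Q}\|\varphi-\Pi_w\varphi\|^2 .
\]
One cannot bound $L_V(f)$ by $C\cR_V(f)$: for the indicator of one board,
their ratio has order $n$. The bound does hold after a small change of
$f$.

\begin{lemma}\label{lem:smooth}
For every rectangle $Q$ with at least three sites and every $f$, there is
a function $\tilde f$ with
\[
 \|f-\tilde f\|^2+L_Q(\tilde f)\le C\,\cR_Q(f).
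\]
\end{lemma}
\begin{proof}
\step{Step 1: Twenty-five layers.}
A point of $\mathbb Z/n\mathbb Z$ has at most four others within distance
two. Greedy coloring therefore splits $\mathbb Z/n\mathbb Z$ into five
separated sets, and this splits $Q$ into at most $25$ nonempty layers.
All the lines of these layers meet $Q$. Let $\Pi^{(1)},\dots,\Pi^{(r)}$
be their projections, where $r\le25$. Lemma~\ref{lem:layer} gives
$\|f-\Pi^{(a)}f\|\le\theta$ for every $a$, with $\theta^2=C\cR_Q(f)$.

Set $F_0=f$, $F_a=\Pi^{(a)}F_{a-1}$ and $\tilde f=F_r$. Then
\[
 \|f-F_a\|\le\|f-\Pi^{(a)}f\|+\|\Pi^{(a)}(f-F_{a-1})\|
 \le\theta+\|f-F_{a-1}\|,
\]
so $\|f-F_a\|\le25\theta$ for all $a$. This bounds $\|f-\tilde f\|$. By
Pythagoras' theorem it also gives
\begin{equation}\label{eq:loss}
 \|f\|^2-\|\tilde f\|^2=\sum_{a=1}^r\|F_a-F_{a-1}\|^2\le C\theta^2 .
\end{equation}

\step{Step 2: The detectability lemma.}
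This step is the argument of \cite{aav}. List the sites of $Q$ as
$w_1,\dots,w_m$, layer after layer. Put $f_0=f$, $f_l=\Pi_{w_l}f_{l-1}$
and $d_l=\|f_l-f_{l-1}\|$. Then $f_m=\tilde f$, and Pythagoras' theorem
gives $\sum_ld_l^2=\|f\|^2-\|\tilde f\|^2$.

Fix $k$, and follow the quantity $\|(I-\Pi_{w_k})f_l\|$ as $l$ runs from
$k$ to $m$. It starts at zero. If the stars of $w_k$ and $w_l$ are
disjoint, then $\Pi_{w_l}$ commutes with $\Pi_{w_k}$, and the quantity
does not grow at step $l$. If they meet, it grows by at most $d_l$. Write
$l\sim k$ if $l\ne k$ and the two stars meet. A star meets at most $12$
others, so
\[
 L_Q(\tilde f)\le\sum_k\Bigl(\sum_{l\sim k}d_l\Bigr)^2
 \le144\sum_ld_l^2=144\bigl(\|f\|^2-\|\tilde f\|^2\bigr).
\]
By \eqref{eq:loss}, this is at most $C\cR_Q(f)$.
\end{proof}

\subsection{Proof of the comparison theorem}\label{subsec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
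Let $Q$ have sides $a$ and $b$, and take $\tilde f$ from
Lemma~\ref{lem:smooth}.

\step{Step 1: Paths for the smoothed function.}
If $(p,q,q')$ is a uniform triple of distinct sites of $Q$, then
$\tau=(p\,q)(p\,q')$ is a uniform three-cycle in $Q$. Let $\Gamma$ be the
path inside $Q$ that goes from $p$ to $q$ along the row of $p$ and then
along the column of $q$. Define $\Gamma'$ from $p$ to $q'$ in the same
way. Each path has fewer than $a+b$ edges. Lemma~\ref{lem:path},
\eqref{eq:word} and \eqref{eq:star} give
\[
 e_\tau(\tilde f)\le32(a+b)\sum_{w\in\Gamma\cup\Gamma'}
 \|\tilde f-\Pi_w\tilde f\|^2 .
\]
A fixed site $w$ can lie on $\Gamma$ only if it shares its row with $p$
or its column with $q$. This has probability at most $1/a+1/b$, and the
same bound holds for $\Gamma'$. Averaging over the triple, and using that
$Q$ is balanced, we find
\[
 T_Q(\tilde f)\le64\,\frac{(a+b)^2}{ab}\,L_Q(\tilde f)\le C\,L_Q(\tilde f).
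\]

\step{Step 2: The remainder.}
Since $I-U_\tau$ has norm at most two, every $\tau$ satisfies
$e_\tau(f)\le2e_\tau(\tilde f)+8\|f-\tilde f\|^2$. By Step~1 and
Lemma~\ref{lem:smooth},
\[
 T_Q(f)\le C\bigl(L_Q(\tilde f)+\|f-\tilde f\|^2\bigr)\le C\,\cR_Q(f).
 \qedhere
\]
\end{proof}

The rectangles of $\cQ$ are balanced by Lemma~\ref{lem:tree}. Both
estimates of \eqref{eq:two} are thus established, and the proof of
Theorem~\ref{thm:main} is complete.

\section*{Use of AI tools}
\phantomsection
\addcontentsline{toc}{section}{Use of AI tools}
The proofs and the text of this paper were produced by Claude, an AI
model made by Anthropic. They have not been checked by a human referee or
by a proof assistant.

\end{document}
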